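\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{On the nonexistence of spherical $t$-designs of degree $s$ with $t$ large relative to $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X\subset S^{n-1}$, $n\ge3$, be a spherical $t$-design of degree $s$. We prove that if $X$ is antipodal and $t\ge 2s-3$, then $s\le 8$. For arbitrary $X$ we prove $t\le s+O(\sqrt s)$, with explicit constants independent of $n$.
\end{abstract}

\section{Introduction}
Two parameters govern the theory of finite sets $X\subset S^{n-1}$ founded by Delsarte-Goethals-Seidel \cite{DGS}. The degree $s$ is the size of the set $A(X)$ of inner products of distinct points of $X$. The strength is the largest $t$ for which $X$ is a $t$-design, that is, for which each polynomial of degree at most $t$ has the same average on $X$ as on the sphere. We assume $n\ge3$ throughout. The following facts are known.

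\medskip\noindent
(i) $t\le 2s$. The sets with $t=2s$ and the antipodal sets ($X=-X$) with $t=2s-1$ are the tight designs \cite{DGS}.\\
(ii) Tight $t$-designs exist only for $t\in\{1,2,3,4,5,7,11\}$ (Bannai-Damerell \cite{BD}).\\
(iii) If $t\ge2s-2$, then $X$ carries a Q-polynomial association scheme \cite{DGS}. If moreover $s\ge4$, then $A(X)\subset\mathbb Q$ (Boyvalenkov-Nozaki-Safaei \cite{BNS}).\\
(iv) If $X$ is antipodal and $t\ge2s-3$, then $X$ carries a Q-polynomial association scheme of class $s$ (Bannai-Bannai \cite{BB}).\\
(v) If $X$ is the embedding of a P- and Q-polynomial scheme of class at least $3$ by a Q-polynomial idempotent, then $t\le5$ (Lansdown-Martin-Munemasa-Suda-Tanaka \cite{L}, improving Suda \cite{Su}).

\medskip
Bannai-Bannai \cite[\S5]{BB} asked for a proof that the designs in (iv) do not exist for large $s$. Neither (ii) nor (v) gives this, since these designs need not be tight and their schemes need not be P-polynomial. Our first theorem answers the question: the schemes in (iv) have class at most $8$.

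\begin{theo}\label{t1}
Let $X\subset S^{n-1}$, $n\ge3$, be an antipodal $t$-design of degree $s$ with $t\ge2s-3$. Then $s\le8$ and $t\le13$.
\end{theo}

The minimal vectors of the Leech lattice have $s=6$ and $t=11$. We do not decide whether $s=7,8$ occur. Our second theorem needs neither antipodality nor an association scheme. It lowers the coefficient $2$ in (i) to $1+o(1)$.

\begin{theo}\label{t2}
Let $X\subset S^{n-1}$, $n\ge3$, be a $t$-design of degree $s\ge1$.
\begin{enumerate}
\item $t\le s+\max\{\sqrt{8s+8}-1,\ 80\lfloor\log_3 2s\rfloor+32\}$.
\item If $A(X)\subset\mathbb Q$, then $t\le s+16\lfloor\log_3 2s\rfloor+8$.
\end{enumerate}
\end{theo}

Thus for each $\epsilon>0$ the condition $t\ge(1+\epsilon)s$ bounds $s$, uniformly in $n$. By (iii) and part (2), $t\ge2s-2$ implies $s\le74$. To our knowledge no absolute bound on $s$ was known even for $t\ge 2s-1$.

In \S2 we prepare a Galois argument and an equilibrium relation for the inner products. We study this relation $2$-adically in \S3 to prove Theorem \ref{t1}, and $3$-adically in \S4 to prove Theorem \ref{t2}. The plan of proving rationality and then finding a $p$-adic obstruction goes back to \cite{BD}, where the inner products are the zeros of one explicit polynomial. In our case the polynomial has free parameters. For related work on quadratures with rational nodes, see Sawa-Uchida \cite{SU}.

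\section{Some basic facts about idempotents and quadratures}
Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-x^2)^{(n-3)/2}dx$. Let $Q_l\in\mathbb Q[x]$ be the Gegenbauer polynomials, normalized by $Q_l(1)=h_l=\dim\mathrm{Harm}_l(\mathbb R^n)$, so that $\int Q_iQ_j\,d\mu=\delta_{i,j}h_i$. Since $n\ge3$, we have $h_0<h_1<h_2<\cdots$.

For $\alpha\in A(X)\cup\{1\}$ let $D_\alpha$ be the adjacency matrix of the relation $\boldsymbol x\cdot\boldsymbol y=\alpha$ on $X$. Let $\mathfrak A$ be the complex span of these matrices, and put
$$E_l=\frac1{|X|}\bigl(Q_l(\boldsymbol x\cdot\boldsymbol y)\bigr)_{\boldsymbol x,\boldsymbol y\in X}.$$
Then $\operatorname{tr}E_l=h_l$, and $E_0,\dots,E_s$ span $\mathfrak A$ by interpolation. We use the following standard formulas (see \cite{DGS}):
\begin{align}
&\frac1{|X|^2}\sum_{\boldsymbol x,\boldsymbol y\in X}f(\boldsymbol x\cdot\boldsymbol y)=\int f\,d\mu\qquad(\deg f\le t),\label{mom}\\
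&E_iE_j=\delta_{i,j}E_i\qquad(i+j\le t),\label{orth}\\
&Q_iQ_j=\sum_{l=|i-j|,\,|i-j|+2,\dots,\,i+j}q_l(i,j)Q_l,\qquad q_l(i,j)\in\mathbb Q_{>0}.\label{lin}
\end{align}

We call $E_l$ {\em primitive} if it is idempotent and $ME_l=E_lM\in\mathbb CE_l$ for all $M\in\mathfrak A$. A field automorphism $\sigma$ of $\mathbb C$ acts entrywise on matrices and preserves $\mathfrak A$. This action is used for association schemes in \cite{MW,BNS}. Here $\mathfrak A$ need not be an algebra.

\begin{lem}\label{gal}
Assume that $E_0,\dots,E_k$ are primitive, and let $0\le i,j\le k$.
\begin{enumerate}
\item $E_iE_j^\sigma=0$ unless $i=j$ and $E_i^\sigma=E_i$.
\item If $i+j\le k$ and $\sigma$ fixes $E_i$ and $E_j$, then $\sigma$ fixes $E_l$ for each $l$ occurring in (\ref{lin}).
\end{enumerate}
\end{lem}
\pf The product $E_iE_j^\sigma$ is a multiple of $E_i$ and also of $E_j^\sigma$. If it is nonzero, these idempotents are proportional, hence equal, and their traces give $i=j$. In (2) we have $\sum_lq_l(i,j)E_l=\sum_lq_l(i,j)E_l^\sigma$. Multiply by one of the $E_l$ and use (1).\eop

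Let $2a,2b$ be positive integers. By a {\em quadrature of type $(a,b)$ and degree $T$} we mean distinct nodes $y_1,\dots,y_d\in(0,1)$ and positive weights $\lambda_i\in\mathbb Q(y_1,\dots,y_d)$ such that, for some constant $C$,
$$\sum_{i=1}^d\lambda_if(y_i)=C\int_0^1f(y)y^{a-1}(1-y)^{b-1}dy\qquad(\deg f\le T).$$
The next lemma is a form of Stieltjes' electrostatic relation \cite[\S6.7]{Sz} for quasi-orthogonal polynomials (cf.\ \cite{IW}).

\begin{lem}\label{st}
For such a quadrature there is a polynomial $W$ over $\mathbb Q(y_1,\dots,y_d)$, of degree $r\le2d-1-T$, such that $W(y_i)\ne0$ and
\begin{equation}\label{st1}
\sum_{j\ne i}\frac2{y_i-y_j}+\frac a{y_i}+\frac b{y_i-1}-\frac{W'(y_i)}{W(y_i)}=0\qquad(1\le i\le d).
\end{equation}
\end{lem}
\pf Put $p(y)=y(1-y)$ and $\tau(y)=a-(a+b)y$. Integration by parts gives $\sum_i\lambda_i(pf'+\tau f)(y_i)=0$ for $\deg f\le T-1$. For $f=y^j$ this sum is the coefficient of $z^{-j-1}$ in the expansion at infinity of
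$$\varphi(z)=\sum_i\lambda_i\left(\frac{p(y_i)}{(z-y_i)^2}+\frac{\tau(y_i)}{z-y_i}\right).$$
Hence $\varphi=W/F^2$, where $F=\prod_i(z-y_i)$, $\deg W\le2d-1-T$ and $W(y_i)\ne0$. Computing the ratio of the two polar coefficients at $y_i$ in two ways, we obtain $(W'/W-F''/F')(y_i)=\tau(y_i)/p(y_i)$. This is (\ref{st1}).\eop

We place a {\em charge} $2$ at each node, a charge $-1$ at each zero of $W$ (with multiplicity), and charges $a$, $b$, $r-2(d-1)-a-b$ at the three {\em poles} $0,1,\infty$. Coincident charges are listed separately. If $c_P$ denotes the charge at $P$, then (\ref{st1}) says that each node $w$ satisfies
\begin{equation}\label{S}
\sum_{P\ne w}\frac{c_P}{w-P}=0,
\end{equation}
where terms with $P=\infty$ are zero. Since $\sum_{P\ne w}c_P=0$ and
$$\frac1{w-P}=w^{-1}-\frac{w^{-2}}{w^{-1}-P^{-1}},$$
relation (\ref{S}) is invariant under inversion as well as translation of the coordinate.

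\section{Proof of Theorem 1.1}
Let $X$ be antipodal with $t\ge2s-3$, and suppose that $s\ge9$. Write $s=2m+1+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $m\ge4$. Then $A(X)$ consists of $-1$, of numbers $\pm\alpha_1,\dots,\pm\alpha_m$ with $0<\alpha_i<1$, and of $0$ if $\varepsilon=1$. Put $y_i=\alpha_i^2$.

By \cite[Theorems 1.1, 1.2(1), Proposition 4.1]{BB}, $\mathfrak A$ is a Bose-Mesner algebra whose primitive idempotents are $E_0,\dots,E_{s-2}$ and two more, $E_+$ and $E_-$. They satisfy $D_{-1}E_i=(-1)^iE_i$ and $D_{-1}E_\pm=\pm E_\pm$. The integers in the next lemma are generalized Larman-Rogers-Seidel ratios in the sense of Nozaki \cite{N}.

\begin{lem}\label{rat}
Each $\alpha_i$ is rational, and $\displaystyle K_i=\frac1{\alpha_i}\prod_{j\ne i}\frac{1-y_j}{y_i-y_j}$ is an integer.
\end{lem}
\pf An automorphism $\sigma$ permutes the primitive idempotents, preserving the trace and the eigenvalue of $D_{-1}$. So among $E_0,\dots,E_{s-2}$ it moves at most one of odd index and at most one of even index. If it moves $E_1$, it therefore fixes $E_3$ and one of $E_2,E_4$. Since $7\le s-2$, this contradicts Lemma \ref{gal}(2). Hence every $\sigma$ fixes $E_1$, and $\alpha_i\in\mathbb Q$.

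Let $f(x)=\frac x{\alpha_i}\prod_{j\ne i}\frac{x^2-y_j}{y_i-y_j}$. Since $\deg f\le s-2$, the matrix $(f(\boldsymbol x\cdot\boldsymbol y))=(K_iI+D_{\alpha_i})(I-D_{-1})$ annihilates $E_-$. Thus $-K_i$ is a rational eigenvalue of the integer matrix $D_{\alpha_i}$.\eop

Apply (\ref{mom}) to $f(x^2)x^{2\varepsilon}(1-x^2)$. This shows that $y_1,\dots,y_m$ are the nodes of a quadrature of degree $2m-2$ with $a=\varepsilon+\frac12$ and $b=\frac{n+1}2$. Hence $\deg W\le1$. Let $\zeta$ be the zero of $W$, and put $\zeta=\infty$ if $W$ is constant. In either case (\ref{S}) holds with charge $-1$ at $\zeta\in\mathbb Q\cup\{\infty\}$ and charge $c=3-2m-a-b$ at the pole $\infty$. Exactly one pole has an integer charge, namely $1$ if $n$ is odd and $\infty$ if $n$ is even. We call it the {\em integral pole}.

In this section $v$ is the $2$-adic valuation, with $v(0)=\infty$ and $v(\infty)=-\infty$. Parity and congruences refer to $\mathbb Z_2$. A bracket $[\,\cdot\,]$ is $1$ or $0$ according as the statement in it is true or false.

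At the pole $O=0,1,\infty$ we use the coordinate $w=y,\ y-1,\ 1/y$ respectively. We call $v(w)$ the {\em level} of a point, and write $\xi$ for the coordinate of $\zeta$. Each node has positive level at exactly one pole, to which it {\em belongs}. A {\em shell} is the set of all nodes belonging to $O$ with a given level $l$, provided it is nonempty. Since the nodes are rational squares, we have:
\begin{equation}\label{sq}
\begin{array}{l}
\text{if $O=1$, then $l\ge3$;}\\
\text{if $O\ne1$, then $l$ is even and $v(w-w')\ge l+3$ within a shell.}
\end{array}
\end{equation}
A shell is {\em special} if $l=v(\xi)$, and {\em ordinary} otherwise. Since $\zeta$ has positive level at only one pole, there is at most one special shell. For a given shell, $N$ denotes the number of nodes of higher level at the same pole.

\begin{lem}\label{top}
If some node belongs to $1$, then the shell of highest level at $1$ has only one node. If no node belongs to $1$, then no node belongs to $0$.
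\end{lem}
\pf Let $y_i$ lie in the highest shell at $1$. Then $v(\alpha_i)=0$. The $j$-th factor of $K_i$ has negative valuation if $y_j$ is in the same shell, and is a unit otherwise. So the first claim follows from Lemma \ref{rat}. If $y_i$ belongs to $0$ and no node belongs to $1$, then $v(\alpha_i)>0$ and no factor has positive valuation, which contradicts Lemma \ref{rat}.\eop

We multiply (\ref{S}) by $w$:
\begin{equation}\label{T}
\sum_{P\ne w}\frac{c_Pw}{w-P}=0 .
\end{equation}
If the {\em gap} $g=|v(P)-v(w)|$ is nonzero, let $\rho$ be whichever of $P/w$, $w/P$ has valuation $g$. Then
$$\frac{c_Pw}{w-P}=c_P\,[v(P)>v(w)]\pm\frac{c_P\rho}{1-\rho}.$$
We call the last term the {\em error} of $P$. Its valuation is $v(c_P)+g$. The next two observations hold in any translate of the coordinate.

\medskip\noindent
{\bf (A)} Let $w,w'$ be a pair with the largest $\delta=v(w-w')$ among the nodes of a given valuation. Every other node $w''$ has $v(w-w'')<\delta$, since the residue field has two elements. Hence in (\ref{S}) the sum of the terms from the poles and $\zeta$ has valuation exactly $1-\delta$.

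\medskip\noindent
{\bf (B)} Suppose that the only charges located at points of valuation $l$ are two nodes $w,w'$, and that $v(w-w')=l+1$. Then $v(w+w')\ge l+2$. Let $C$ be the total charge at points of valuation greater than $l$. Adding (\ref{T}) for $w$ and $w'$ gives
$$2+2C+\sum_Pe_P=0,\qquad e_P=\pm c_P\frac{\rho+\rho'-2\rho\rho'}{(1-\rho)(1-\rho')},\qquad v(e_P)\ge v(c_P)+g+2 .$$

\begin{lem}\label{ord}
Let $S$ be an ordinary shell of level $l$ at $O$. Then $O$ is the integral pole. Put $c^*=c_O-[v(\xi)>l]$.
\begin{enumerate}
\item If $c^*$ is even, then $|S|=1$ and
\begin{equation}\label{one}
c^*+2N+2\,[\,|v(\xi)-l|=1\,]+2\,[l=2]\equiv0\pmod4 .
\end{equation}
\item If $c^*$ is odd, then $O=1$ and $|S|=2$. If moreover $v(\xi)>l$, then $b+2N\equiv0\pmod8$.
\end{enumerate}
\end{lem}
\pf In (\ref{T}) for $w\in S$, nodes outside $S$ have errors divisible by $4$. The error of $\zeta$ has valuation $|v(\xi)-l|$. Poles other than $O$ have errors of valuation at least $l-1\ge1$.

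Suppose that $v(c_O)=-1$. Then (\ref{T}) excludes $|S|=1$, and (A) gives a pair $w,w'\in S$ with $\delta=l+2$. Add (\ref{T}) for $w$ and $w'$. The pair contributes $2$, and $O$ contributes the odd number $2c_O$. Any further node of $S$ contributes two odd terms. Each remaining charge contributes two integers of equal parity. The sum is odd, which is impossible. Hence $O$ is integral.

The poles and $\zeta$ now contribute to (\ref{T}) an integer congruent to $c^*$ modulo $2$. If $|S|=1$, then (\ref{T}) modulo $4$ is (\ref{one}), whose last term comes from the half-integer charge at level $0$. In particular $c^*$ is even. If $|S|\ge2$, then (A) forces $\delta=l+1$ and $c^*$ odd. Then $|S|=2$, and $O=1$ by (\ref{sq}).

In this last case let $v(\xi)>l$. By (B) we have $2(b+2N)+\sum e_P=0$. Each $e_P$ is divisible by $16$, except possibly $e_\zeta$ when $v(\xi)=l+1$. In that case $8\mid e_\zeta$, so $4\mid b+2N$. Then (\ref{T}) modulo $4$ gives $(w+w')/(w-w')\equiv2$, so $v(w+w')=l+2$. For $\rho=\xi/w$ and $\rho'=\xi/w'$ we obtain $v(\rho+\rho')=v(2\rho\rho')=3$. Hence $16\mid e_\zeta$ here too.\eop

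\begin{lem}\label{spe}
Let $S$ be a special shell of level $l$ at $O$.
\begin{enumerate}
\item If $O$ is integral, then $|S|\ge2$.
\item If $O\ne1$, or if $O=1$ and $b$ is an even integer, then $|S|\le2$.
\item If $O=\infty$ is integral, then $c+2N\equiv0$ or $-1\pmod4$. If $O=1$ and $b$ is an even integer, then $b+2N\equiv0\pmod8$.
\end{enumerate}
\end{lem}
\pf (1) If $|S|=1$, then $\zeta$ gives the only nonintegral term of (\ref{T}).

(2) Let $\mathcal B$ be the collection of charges other than $\zeta$ and the nodes of $S$. For $P\in\mathcal B$ we have $v(P-\xi)\le l$. For $w\in S$ put $\omega=w-\xi$, so that $v(\omega)>l$. Suppose that $|S|\ge3$.

We claim that $c_P\omega/(w-P)$ is even for all $w\in S$ and $P\in\mathcal B$. If $O=1$, this holds because all charges of $\mathcal B$ at finite points are even, except for $a$ at level $0$. If $O\ne1$, the closest pair in $S$ has $\delta\ge l+3$, while the poles give terms of valuation at least $-l-1$ in (\ref{S}). So (A) gives $v(\omega)=\delta-1\ge l+2$ for this pair. By (\ref{sq}) we get $v(\omega)\ge l+2$ on all of $S$, and the claim follows.

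Divide $S$ into classes according to $v(\omega)$, and use the coordinate $\omega$. No class is a single node, since $\zeta$ would give the only odd term of (\ref{T}). By (A) and the claim, the closest pair in a class has $\delta=v(\omega)+1$. So each class has exactly two nodes, and there are at least two classes. If $O\ne1$, then (\ref{sq}) now gives $v(\omega)\ge l+3$ on $S$. Apply (B) to the class with the second largest $v(\omega)$. Here $C=2+2-1=3$. Each charge with a nonzero error is either even or has gap at least $3$, so $16\mid e_P$. This gives $8\equiv0\pmod{16}$, a contradiction.

(3) Let $S=\{w,w'\}$, $M=c_O+2N$ and $H(z)=\sum_{P\in\mathcal B}c_P/(z-P)$. Relation (\ref{S}) gives
$$H(w)=-\frac{\omega+\omega'}{\omega(w-w')},\qquad H(w')=\frac{\omega+\omega'}{\omega'(w-w')}.$$
Hence $H(w)H(w')=(H(w)-H(w'))/(w-w')$, that is,
$$wH(w)\cdot w'H(w')+\sum_{P\in\mathcal B}\frac{c_Pww'}{(w-P)(w'-P)}=0 .$$
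Modulo $8$, the pole $O$ contributes $c_O$ to the sum, each node of higher level contributes $2/((1-\rho)(1-\rho'))\equiv2$, and the other charges contribute $0$. Therefore
$$wH(w)\cdot w'H(w')\equiv-M\pmod8 .$$
We also have $wH(w)\equiv w'H(w')\equiv M+2[l=2]\pmod4$. If $M$ is odd, these congruences give $M\equiv-1\pmod4$. If $M$ is even, they give $4\mid M$, and then $8\mid M$ when $l\ge3$.\eop

\noindent{\bf Proof of Theorem 1.1}\quad We reach a contradiction in each of four cases.

\smallskip
{\em Case 1: some node belongs to a nonintegral pole.} By Lemma \ref{ord}, all such nodes lie in the special shell $S$. At the integral pole we then have $v(\xi)\le0$.

If $n$ is odd, then $|S|\le2$ by Lemma \ref{spe}. By Lemmas \ref{top} and \ref{ord}, every shell at $1$ is a single node with $b+2N\equiv0\pmod4$. So at most one node belongs to $1$.

If $n$ is even, then Lemma \ref{top} shows that $S$ lies at $1$ and $|S|=1$. Every shell at $\infty$ is a single node with $c+2N+2[l=2]\equiv0\pmod4$. So at most two nodes belong to $\infty$. For either parity $m\le3$.

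\smallskip
In the remaining cases all nodes belong to the integral pole. One-node shells are then ordinary. They all lie on the same side of the level $v(\xi)$, because $c^*$ is even for each of them.

\smallskip
{\em Case 2: every shell is a single node.} Since $m\ge4$, the nodes with $N=1$ and $N=2$ have neither the highest nor the lowest level. Both brackets in (\ref{one}) vanish for them, so $c^*+2\equiv c^*+4\pmod4$, which is false.

\smallskip
{\em Case 3: $n$ is even and some shell has more than one node.} This shell $S$ is special and has two nodes. The other shells are single nodes, with even gap to $\xi$. If they are higher than $S$, then $c$ is even, and $c+2N\equiv0\pmod4$ for $S$. The next higher node gives $c+2(N-1)\equiv0\pmod4$, a contradiction. If they are lower than $S$, then $c$ is odd and $N=0$ for $S$, so $c\equiv-1\pmod4$. Then (\ref{one}) forces the next lower node to have level $2$. Hence $m=3$.

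\smallskip
{\em Case 4: $n$ is odd and some shell has more than one node.} The highest shell is a single node $w_1$. We have $v(\xi)<v(w_1)$, since otherwise all shells would be ordinary with the same even $c^*$. Hence $b$ is even. By Lemmas \ref{ord} and \ref{spe}, the shells above level $v(\xi)$ are single nodes. Every other shell has two nodes and satisfies $b+2N\equiv0\pmod8$. Consecutive two-node shells cannot both satisfy this, so there is exactly one.

By (\ref{one}) there are at most two one-node shells. As $m\ge4$, there are exactly two, $w_1$ and $w_2$, and the two-node shell gives $b+4\equiv0\pmod8$. Moreover (\ref{one}) gives $v(w_2)=v(\xi)+1$. Put $g=v(w_1)-v(w_2)\ge1$ and consider (\ref{T}) at $w_1$. The terms of $w_2$ and $\zeta$ both have valuation $g+1$, so their sum is divisible by $8$. The other two nodes give terms of valuation at least $g+2$. The charge $a$ gives a term of valuation $v(w_1)-1\ge4$. Hence $b\equiv0\pmod8$, a contradiction.

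\smallskip
Therefore $s\le8$. The strength of an antipodal set is odd, so it is at most $15$ by (i). Strength $15$ would make $X$ tight, contrary to (ii).\eop

\section{Proof of Theorem 1.2}
We begin with a rationality result that requires much less than $t\ge2s-2$.

\begin{pro}\label{sqrat}
If $t-s+1>\sqrt{8s+8}$, then $\alpha^2\in\mathbb Q$ for all $\alpha\in A(X)$.
\end{pro}
\pf Put $k=t-s$, so that $4\le k\le s$. Since $E_0,\dots,E_s$ span $\mathfrak A$, (\ref{orth}) shows that $E_0,\dots,E_k$ are primitive. If some $\alpha^2$ is irrational, then some automorphism $\sigma$ of $\mathbb C$ moves $E_2$. By Lemma \ref{gal}(2) with $i=j$, it moves every $E_i$ with $1\le i\le k/2$. Hence $\operatorname{tr}(E_iE_j^\sigma)=0$ for $i\le k/2$ and $j\le k$, unless $i=j=0$. By linearity,
$$\frac1{|X|^2}\sum_{\boldsymbol x,\boldsymbol y\in X}f(\boldsymbol x\cdot\boldsymbol y)\,g(\sigma(\boldsymbol x\cdot\boldsymbol y))=\int f\,d\mu\int g\,d\mu$$
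whenever $\deg f\le k/2$ and $\deg g\le k$.

Consider the functions $\alpha\mapsto Q_i(\alpha)Q_j(\sigma\alpha)$ on $A(X)\cup\{1\}$, for $i\le k/4$ and $j\le k/2$. For the bilinear form given by averaging over $X\times X$, their Gram matrix is diagonal with entries $h_ih_j\ne0$. So they are linearly independent, and
$$s+1\ge(\lfloor k/4\rfloor+1)(\lfloor k/2\rfloor+1)\ge(k+1)^2/8 .$$
This contradicts the hypothesis.\eop

Next we show that each $3$-adic residue class contains nearly as many zeros of $W$ as nodes. Let $K$ be a finite extension of $\mathbb Q_3$, with ring of integers $\mathcal O$, prime element $\pi$ and residue field of size $q$. From now on $v$ is its valuation, with $v(\pi)=1$ and $e=v(3)$. Fix $d\ge1$ and put
$$\ell=e\lfloor\log_32d\rfloor,\qquad L=(q+1)\ell+q-1 .$$
Thus $v(j)\le\ell$ for all integers $j$ with $0<|j|\le2d$.

For $f=\sum f_jz^j$ write $v_\tau(f)=\min_j(v(f_j)+j\tau)$, and let $\nu(f)$ be the least $j$ with $v(f_j)=v_0(f)$. The series $\sum_{j\in\mathbb Z}f_jz^j$ over $K$ with bounded coefficients tending to $0$ as $j\to-\infty$ form a field. It contains $K(z)$ and $\mathcal O[[z]]$, and $v_0$ and $\nu$ are additive on products. We expand all quotients in this field. For a polynomial $f$, $\nu(f)$ is the number of zeros of positive valuation in $\overline K$. Put $\theta=z\,d/dz$. Looking at the term of index $\nu(f)$, we get
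\begin{align}
v_0((\theta+\lambda)f)&\le v_0(f)+v(\lambda+\nu(f))&&(\lambda\in\mathbb Z_3),\label{e1}\\
v_1(f)&\le v_0(f)+\nu(f)&&(f\in\mathcal O[[z]]).\label{e2}
\end{align}

The next lemma limits the runs of small coefficients in a polynomial that splits over $K$. It is similar in spirit to Lenstra's bounds for lacunary polynomials \cite{Le}.

\begin{lem}\label{gap}
Let $F\in K[z]$ have degree $u\le d$ and all its roots in $\pi\mathcal O\setminus\{0\}$. Let $1\le J\le u$, and let $A$ be the sum of the terms of $F$ of degree less than $J$. Then $v_1(A)-v_0(A)\ge J-L$.
\end{lem}
\pf Order the roots by decreasing valuation, and let $g\ge1$ be the valuation of the $J$-th. Since $v_\tau(A)$ is concave in $\tau$, it suffices to prove $v_g(A)-v_{g-1}(A)\ge J-L$. Replace $z$ by $\pi^gz$ and scale so that $v_0(F)=0$. Now $F$ has $i_0<J$ roots of positive valuation and $i_1\ge J$ roots of nonnegative valuation. Since the roots lie in $K$, we have $v_1(F)=i_0$ and $v_{-1}(F)=-i_1$. Put $B=F-A$. Then $v_0(A)=v_0(B)=0$, and we must prove $v_{-1}(A)\le L-J$.

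Let $\Omega=F\theta B-B\theta F=A\theta F-F\theta A$. Since $1\le\nu(B/F)\le u$, (\ref{e1}) gives $v_0(\Omega)\le\ell$. Also $v_1(\Omega)\ge v_1(F)+v_1(B)\ge i_0+J$. By (\ref{e2}), $\Omega$ has at least $i_0+J-\ell$ zeros of positive valuation.

Suppose that the residue class of a unit $c\in\mathcal O$ contains $u_c$ roots of $F$. Then $v_1(F(c+z))\ge u_c$ and $v_1(F'(c+z))\ge u_c-1$, so $v_1(\Omega(c+z))\ge u_c-1$. Translation by $c$ preserves $v_0$. By (\ref{e2}), this class contains at least $u_c-1-\ell$ zeros of $\Omega$. The $q-1$ numbers $u_c$ sum to $i_1-i_0$. Hence the number $\delta$ of zeros of $\Omega$ of nonnegative valuation satisfies
$$\delta\ge i_1+J-\ell-(q-1)(\ell+1).$$
Finally $-i_1+v_{-1}(A)\le v_{-1}(\Omega)\le v_0(\Omega)-\delta\le\ell-\delta$. This gives $v_{-1}(A)\le L-J$.\eop

\begin{lem}\label{disc}
Let $F=\prod_{i=1}^u(z-z_i)$ with distinct $z_i\in\pi\mathcal O$ and $1\le u\le d$. Let $\Phi\in\mathcal O[[z]]$ satisfy $\Phi(z_i)\ne0$ for all $i$.
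\begin{enumerate}
\item If $\Phi'/\Phi=F''/F'$ at every $z_i$, then $\nu(\Phi)\ge u-1-\ell$.
\item If $\gamma\in\mathbb Z_3$, all $z_i\ne0$, and $\Phi'/\Phi=F''/F'+\gamma/z$ at every $z_i$, then $\nu(\Phi)\ge u-L-\ell$.
\end{enumerate}
\end{lem}
\pf We have $v_0(F)=0$ and $v_1(F)=\nu(F)=u$. By Weierstrass division, $\Phi/F^2=R+\Psi$, where $\Psi\in\mathcal O[[z]]$ and $R$ is the sum of the principal parts at the $z_i$. The expansion of $R$ has only negative exponents. By (\ref{e2}) it suffices to bound $v_1(\Phi)-v_0(\Phi)$ from below.

(1) The hypothesis says that the residues vanish. So $R=(Y/F)'$ for a nonzero polynomial $Y$ of degree less than $u$. We have $v_0(\Psi)\ge v_0(\Phi)$, and (\ref{e1}) gives $v_0(Y)\ge v_0(\Phi)-\ell$. From $\Phi=FY'-YF'+F^2\Psi$ we obtain $v_1(\Phi)\ge v_0(\Phi)+u-1-\ell$.

(2) Put $\lambda=1-\gamma$. The principal part at $z_i$ is a multiple of $(z-z_i)^{-2}+\gamma z_i^{-1}(z-z_i)^{-1}$, hence of $(\theta+\lambda)(z-z_i)^{-1}$. So $R=(\theta+\lambda)(Y/F)$, where $\deg Y<u$ and $Y(z_i)\ne0$.

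Choose $J\in\{1,\dots,2u\}$ with $v(\lambda-J)$ maximal. For every other $j$ in this range, $v(\lambda-j)\le v(J-j)\le\ell$. Let $\kappa$ be the coefficient of $z^{-J}$ in $Y/F$ if $J\le u$, and let $\kappa=0$ if $J>u$. Put $Z=Y-\kappa z^{-J}F\ne0$. Then
\begin{equation}\label{dec}
\Phi/F^2=(\theta+\lambda)(Z/F)+\kappa(\lambda-J)z^{-J}+\Psi .
\end{equation}
The three summands have no exponent in common, so each has $v_0\ge v_0(\Phi)$. The integer $-\nu(Z/F)=u-\nu(Z)$ lies in $\{1,\dots,2u\}\setminus\{J\}$. Hence (\ref{e1}) gives $v_0(Z)\ge v_0(\Phi)-\ell$.

If $\kappa\ne0$, the part of $Z$ with negative exponents is $-\kappa z^{-J}A$, with $A$ as in Lemma \ref{gap}. That lemma gives $v_1(Z)\ge v_0(Z)-L$, which is also true if $\kappa=0$. Now multiply (\ref{dec}) by $F^2$. The first summand becomes $F(\theta+\lambda)Z-Z\theta F$, which has $v_1\ge u+v_0(\Phi)-\ell-L$. The other two have $v_1\ge u+v_0(\Phi)$.\eop

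\begin{pro}\label{quad}
Suppose that a quadrature of type $(a,b)$ and degree $T$ has $d$ nodes, and that $\mathbb Q(y_1,\dots,y_d)$ embeds in $K$. Then
$$T\le d+4(q+1)\ell+4q-6 .$$
\end{pro}
\pf Transport the nodes and $W$ to $K$. Consider the $q+1$ residue classes of $\mathbb P^1(\overline K)$ that contain a point of $\mathbb P^1(K)$. On each class $D$ choose a coordinate $z=y-c$ with $c\in\mathcal O$, or $z=1/y$, so that $D=\{v(z)>0\}$. If $D$ contains a pole, take it as the origin.

Suppose that $D$ contains $u\ge1$ nodes, and let $F$ be the monic polynomial in $z$ with these roots. In the coordinate $z$ put
$$\Phi(z)=\prod_{\zeta\in D}(z-\zeta)\prod_{P\notin D}(1-z/P)^{-c_P},$$
where $\zeta$ runs over the zeros of $W$ and $P$ over the charges. All $c_P$ lie in $\mathbb Z_3$, and both products are Galois invariant over $K$. So $\Phi\in\mathcal O[[z]]$, and $\nu(\Phi)$ is the number of zeros of $W$ in $D$.

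If $D$ contains no pole, then (\ref{S}) is the hypothesis of Lemma \ref{disc}(1). Otherwise it is the hypothesis of Lemma \ref{disc}(2), with $\gamma$ the charge of the pole. The resulting bounds on the number of zeros are trivially true if $u=0$. Summing over the classes and using Lemma \ref{st}, we obtain
$$2d-1-T\ge\deg W\ge d-(q-2)(\ell+1)-3(L+\ell).$$
This is the required inequality.\eop

\noindent{\bf Proof of Theorem 1.2}\quad We may assume $t\ge2$. Apply (\ref{mom}) to $f(\frac{1+x}2)(1-x^2)$. The numbers $\frac{1+\alpha}2$ with $\alpha\in A(X)\setminus\{-1\}$ are then the nodes of a quadrature of degree $t-2$, with $a=b=\frac{n+1}2$ and $1\le d\le s$. If $\mathbb Q(A(X))$ embeds in $K$, Proposition \ref{quad} gives
$$t\le s+4(q+1)e\lfloor\log_32s\rfloor+4q-4 .$$
For (2), take $K=\mathbb Q_3$. For (1), we may assume $t-s+1>\sqrt{8s+8}$. By Proposition \ref{sqrat}, $\mathbb Q(A(X))$ is generated by square roots of rational numbers. Since $-1$ and $3$ generate $\mathbb Q_3^\times$ modulo squares, this field embeds in $K=\mathbb Q_3(\sqrt{-1},\sqrt3)$. Here $q=9$ and $e=2$, so $t\le s+80\lfloor\log_32s\rfloor+32$.\eop

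\section{Concluding Remarks}
Regular polygons show that both theorems fail for $n=2$. The assumption $n\ge3$ enters through Lemma \ref{gal}, which needs the $h_l$ to be distinct.

By Theorem \ref{t1}, the classification problem of \cite{BB} concerns only $s\le8$. The cases $s=7,8$ correspond to $m=3$, and the congruences of \S3 do not exclude them. A further argument is needed to decide whether the Leech lattice has the largest possible degree.

The square root in Theorem \ref{t2}(1) comes only from Proposition \ref{sqrat}. We do not know whether $t\le s+O(\log s)$ holds for all designs with $n\ge3$.

\noindent 2020 Mathematics Subject Classification. Primary: 05B30. Secondary: 05E30, 11S05, 65D32.

\medskip\noindent Key words and phrases. Spherical design, $s$-distance set, association scheme, quadrature, $p$-adic valuation.

\end{document}
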